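\documentclass[oneside,11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tPhi}{\widetilde\Phi}

\begin{document}

\title[A short proof of stability for a collision kernel]{A short proof of stability for a time-dependent collision kernel in the nonlinear Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai and Yan proved that boundary, initial and final measurements determine a time-dependent factor of the Boltzmann collision kernel with logarithmic stability. We give a short proof of their theorem in all dimensions $n\ge2$, which yields H\"older stability under weaker hypotheses. It uses an explicit solution of the free transport equation whose collision term along a chosen trajectory is, up to a constant factor, a prescribed nonnegative function of time. No integral transform has to be inverted.
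\end{abstract}

\maketitle

\section{Introduction}

We revisit the problem of finding the collision kernel of a dilute gas from measurements on the boundary of a space-time cylinder. Throughout, $n\ge2$, $T>0$, and $\Omega\subset\R^n$ is a bounded convex open set with smooth boundary and exterior unit normal $\nu$. Put
\begin{gather*}
\Omega_T:=(0,T)\times\Omega,\qquad U:=\Omega\times\R^n,\qquad U_T:=(0,T)\times U,\\
\Gamma^T_\pm:=\{(t,x,v)\in(0,T)\times\p\Omega\times\R^n:\ \pm v\cdot\nu(x)>0\}.
\end{gather*}
The particle density $F(t,x,v)$ is governed by
\begin{equation}\label{eq:IBVP}
\left\{\begin{array}{rlll}
\p_tF+v\cdot\nabla_xF&=&Q_K(F,F)&\text{in }U_T,\\
F&=&g&\text{on }\Gamma^T_-,\\
F&=&h&\text{on }\{0\}\times U.
\end{array}\right.
\end{equation}
Here, with the variables $(t,x)$ of $F_1$ and $F_2$ suppressed,
\begin{equation}\label{eq:Q}
Q_K(F_1,F_2)(t,x,v):=\int_{\R^n}\int_{\Sph}K(t,x,v,u,\omega)\big[F_1(u')F_2(v')-F_1(u)F_2(v)\big]\,d\omega\,du,
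\end{equation}
\[
u':=u-[(u-v)\cdot\omega]\omega,\qquad v':=v+[(u-v)\cdot\omega]\omega .
\]
The two products in \eqref{eq:Q} give the gain term and the loss term, respectively. We fix $M>0$ and write $K\in\mathcal M$ when
\[
\Big\|\int_{\R^n}\int_{\Sph}|K(\cdot,u,\omega)|\,d\omega\,du\Big\|_{L^\infty(U_T)}<M .
\]
For such a kernel and small $\kappa>0$, each pair in
\[
\mathcal X_\kappa:=\{(g,h):\ \|g\|_{L^\infty(\Gamma^T_-)}+\|h\|_{L^\infty(U)}\le\kappa\}
\]
produces exactly one bounded solution; see Lemma~\ref{lem:forward}. The measurements are described by
\[
\mathcal A_K:\mathcal X_\kappa\to L^\infty(\Gamma^T_+)\times L^\infty(U),\qquad
\mathcal A_K(g,h):=\big(F|_{\Gamma^T_+},F(T,\cdot,\cdot)\big),
\]
where the target space carries the sum of the two norms.

For linear transport, inverse problems of this kind have a large literature; see \cite{CS} and the survey \cite{Bal}. Time-dependent absorption was treated by Bellassoued and Boughanja \cite{BB}. For nonlinear equations, a standard tool is the higher-order linearization of Kurylev, Lassas and Uhlmann \cite{KLU}. Lai, Uhlmann and Yang \cite{LUY} applied it to recover the kernel of the stationary Boltzmann equation under a monotonicity condition. Balehowsky, Kujanp\"a\"a, Lassas and Liimatainen \cite{BKLL} applied it to recover a Lorentzian metric from the relativistic equation. Recovery of the kernel near equilibrium is due to Li and Ouyang \cite{LO}.

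The work closest to ours is that of Lai and Yan \cite{LY}, who proved logarithmic stability for a time-dependent kernel in \eqref{eq:IBVP}. They estimate the light ray transform of the unknown coefficient, deduce a bound for its Fourier transform in a cone, and reach the remaining frequencies by quantitative analytic continuation \cite{Ve}. Later work on related models also passes through a ray transform. Lai and Zhou \cite{LZ} use a weighted light ray transform for power-type nonlinearities, and Lin and Liu \cite{LL} use the X-ray transform for time-independent reactive kernels.

\subsection{Main result}
As in \cite{LY}, we consider two kernels
\begin{equation}\label{eq:product}
K_\ell(t,x,v,u,\omega)=\Phi_\ell(t,x,|v|)\,\Psi(v,u,\omega),\qquad \ell=1,2,
\end{equation}
whose common factor satisfies, for some $c_0>0$,
\begin{equation}\label{eq:Psi}
\Psi(v,u,\omega)\ge c_0\qquad\text{whenever }|u-v|<3 .
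\end{equation}
We abbreviate $\tPhi:=\Phi_1-\Phi_2$.

\begin{thm}\label{thm:main}
Let $\Psi\in C(\R^n\times\R^n\times\Sph)$ satisfy \eqref{eq:Psi}, let $\Phi_1,\Phi_2\in C(\Omega_T\times(0,\infty))$, and assume that the kernels \eqref{eq:product} belong to $\mathcal M$. Assume also that, for some $\kappa>0$ and $0<\delta<1$,
\begin{equation}\label{eq:delta}
\|(\mathcal A_{K_1}-\mathcal A_{K_2})(g,h)\|_{L^\infty(\Gamma^T_+)\times L^\infty(U)}\le\delta
\qquad\text{for all }(g,h)\in\mathcal X_\kappa .
\end{equation}
Then, for every $r>0$,
\begin{equation}\label{eq:L2}
\|\tPhi(\cdot,\cdot,r)\|_{H^{-1}(\Omega_T)}\le\|\tPhi(\cdot,\cdot,r)\|_{L^2(\Omega_T)}\le C\delta^{1/6},
\end{equation}
with $C$ depending only on $r$, $n$, $\kappa$, $c_0$, $\Omega$, $T$ and $M$.

If in addition $\|\Phi_\ell(\cdot,\cdot,r)\|_{H^s(\Omega_T)}\le M_2$ for $\ell=1,2$ and some $s>\frac{n+1}2$, then for every $0<\theta<1-\frac{n+1}{2s}$,
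\begin{equation}\label{eq:Linfty}
\|\tPhi(\cdot,\cdot,r)\|_{L^\infty(\Omega_T)}\le C\delta^{\theta/6},
\end{equation}
where $C$ now depends also on $s$, $\theta$ and $M_2$.
\end{thm}

Theorem~\ref{thm:main} contains the main theorem of Lai and Yan \cite[Theorem~1.1]{LY}. (We follow the numbering of the arXiv version.) That theorem assumes further that $\Psi\ge0$, that $\Psi$ and $\Phi_\ell$ are $C^1$, that $\nabla_xK_\ell,\nabla_vK_\ell\in\mathcal M$, that $|\Phi_\ell(\cdot,\cdot,r)|\le M_1$, and that $\tPhi(\cdot,\cdot,r)$ is compactly supported in $\Omega_T$. It asserts that, for some $\mu\in(0,1)$,
\[
\|\tPhi(\cdot,\cdot,r)\|_{H^{-1}(\Omega_T)}\le C\big(\delta^{\frac{\mu}{2(n+3)}}+|\log\delta|^{-1}\big).
\]
Under an $H^s$ bound with $s>[\frac{n+1}2]+1$, it also asserts that, for some $\theta\in(0,1)$ depending on $s$,
\[
\|\tPhi(\cdot,\cdot,r)\|_{L^\infty(\Omega_T)}\le C\big(\delta^{\frac{\mu}{2(n+3)}}+|\log\delta|^{-1}\big)^\theta .
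\]
Since $\frac{\mu}{2(n+3)}<\frac16$, both estimates follow from \eqref{eq:L2} and \eqref{eq:Linfty} for every $\mu\in(0,1)$, even without the logarithmic term. In the second one we may take $\theta=\frac1{2s}$, because $s>\frac n2+1$.

Letting $\delta\to0$ in \eqref{eq:L2} recovers the uniqueness theorem \cite[Theorem~1.2]{LY} as well.

\begin{thm}\label{thm:unique}
Let $K_1,K_2$ be as in Theorem~\ref{thm:main}. If $\mathcal A_{K_1}=\mathcal A_{K_2}$ on $\mathcal X_\kappa$ for some $\kappa>0$, then $\Phi_1=\Phi_2$.
\end{thm}

The idea of the proof is as follows. For a small multiple of a free solution $f$, the measurements give the integral of $\tPhi\,Q_\Psi(f,f)$ along each trajectory, up to a small error. The free solutions used in \cite{LY} depend on $v$ alone, so the weight multiplying $\tPhi$ is constant along the trajectory, and one is left with the light ray transform. We instead fix a reference trajectory and give every other particle a density $\phi(\tau)$, where $\tau$ is the time of its closest approach to the reference particle and $\phi$ is arbitrary. All particles that meet the reference particle at time $t$ then carry the same factor $\phi(t)$, so the weight becomes a multiple of $\phi(t)^2$. Adapting $\phi$ to the sign of $\tPhi$ bounds the integral of $|\tPhi|$ along the trajectory, and Fubini's theorem finishes the proof.

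Several ingredients come from earlier work. The fixed point argument is standard and appears in \cite{LY}. Balancing the amplitude of the data against the measurement error is the scheme of \cite{LLPT}, also used in \cite{LY}; here a single small parameter suffices. Using collisions to create a localized source, and observing it at a velocity where the loss term vanishes, is an idea of \cite{BKLL}, and \cite{LL} similarly detects a species that is not injected. To our knowledge, the solution \eqref{eq:probe} and the resulting H\"older estimates are new.

Section~\ref{sec:prelim} solves the forward problem. Section~\ref{sec:integral} turns \eqref{eq:delta} into an estimate along trajectories. Section~\ref{sec:recovery} constructs the special solution and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\|\cdot\|$ for the norm of $L^\infty(U_T)$, and $B_\rho$ for the open ball of radius $\rho$ about $0\in\R^n$. A pair $(y,v)\in\R^n\times\R^n$ labels the characteristic $t\mapsto(t,y+tv,v)$, which lies in $U_T$ for $t$ in
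\[
I(y,v):=\{t\in(0,T):\ y+tv\in\Omega\}.
\]
By convexity, this set is either empty or an interval $(t_-,t_+)$. In the latter case the characteristic begins on $\Gamma^T_-$ or at time $0$, and it ends on $\Gamma^T_+$ or at time $T$.

Bounds that hold almost everywhere in $U_T$, on $\Gamma^T_\pm$, or at the times $0$ and $T$ remain valid along almost every characteristic. For $U_T$ this is Fubini's theorem. The other sets are $2n$-dimensional, so the smooth map $(t,x,v)\mapsto(x-tv,v)$ takes their null subsets to null subsets of $\R^{2n}$.

\subsection{The forward problem}
The \emph{free solution} $F_0$ with data $(g,h)$ is constant along each characteristic and equals the value of $g$ or $h$ at its starting point. As in \cite{LY}, a solution of \eqref{eq:IBVP} is a function $F\in L^\infty(U_T)$ such that, along almost every characteristic,
\begin{equation}\label{eq:Duhamel}
F(t,y+tv,v)=F_0(t,y+tv,v)+\int_{t_-}^tQ_K(F,F)(\tau,y+\tau v,v)\,d\tau,\qquad t\in I(y,v).
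\end{equation}
The limit as $t\to t_+$ is the value of $\mathcal A_K(g,h)$ at the endpoint of the characteristic.

For each $\omega$ the map $(u,v)\mapsto(u',v')$ is orthogonal and so preserves null sets. Hence $\|Q_K(F_1,F_2)\|\le2M\|F_1\|\|F_2\|$ for $K\in\mathcal M$, and bilinearity gives
\begin{equation}\label{eq:Lip}
\|Q_K(F,F)-Q_K(G,G)\|\le2M(\|F\|+\|G\|)\|F-G\| .
\end{equation}

\begin{lemma}\label{lem:forward}
Let $K\in\mathcal M$ and $\|F_0\|\le\eps\le(16MT)^{-1}$. Then \eqref{eq:IBVP} has a unique solution $F\in L^\infty(U_T)$, and
\begin{equation}\label{eq:remainder}
\|Q_K(F,F)-Q_K(F_0,F_0)\|\le48M^2T\eps^3 .
\end{equation}
\end{lemma}

\begin{proof}
Denote the right-hand side of \eqref{eq:Duhamel} by $\mathcal TF$. If $\|F\|,\|G\|\le2\eps$, then \eqref{eq:Lip} gives
\[
\|\mathcal TF-F_0\|\le8MT\eps^2\le\eps,\qquad
\|\mathcal TF-\mathcal TG\|\le8MT\eps\|F-G\|\le\tfrac12\|F-G\|.
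\]
Thus $\mathcal T$ has a fixed point with $\|F\|\le2\eps$ and $\|F-F_0\|\le8MT\eps^2$. Taking $G=F_0$ in \eqref{eq:Lip} yields \eqref{eq:remainder}. Finally, \eqref{eq:Lip} also holds on almost every time slice, so any two bounded solutions agree by Gr\"onwall's inequality.
\end{proof}

\section{Integral estimate}\label{sec:integral}

From now on the hypotheses of Theorem~\ref{thm:main} are in force. We write $Q_\Psi$ for the operator \eqref{eq:Q} with kernel $\Psi$.

\begin{prop}\label{prop:integral}
Let $f(t,x,v)=f_0(x-tv,v)$, where $f_0\in C(\R^n\times\R^n)$ satisfies $|f_0|\le1$ and vanishes for all large $|v|$. Then, for every $(y,v)$ with $v\ne0$,
\begin{equation}\label{eq:integral}
\Big|\int_{I(y,v)}\tPhi(t,y+tv,|v|)\,Q_\Psi(f,f)(t,y+tv,v)\,dt\Big|\le C_1\delta^{1/3},
\end{equation}
where $C_1$ depends only on $\kappa$, $M$ and $T$.
\end{prop}

\begin{proof}
Put
\[
S:=Q_{K_1}(f,f)-Q_{K_2}(f,f)=\tPhi\,Q_\Psi(f,f),
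\]
and let $\eps:=\eps_0\delta^{1/3}$ with $\eps_0:=\min\{\kappa/2,(16MT)^{-1}\}$. The data $g=\eps f|_{\Gamma^T_-}$, $h=\eps f|_{t=0}$ belong to $\mathcal X_\kappa$, and their free solution is $\eps f$. Write \eqref{eq:Duhamel} at $t=t_+$ for the two kernels and subtract. The free parts cancel, and the left-hand side is at most $\delta$ in absolute value by \eqref{eq:delta}. Applying \eqref{eq:remainder} to both collision terms, we get
\[
\eps^2\Big|\int_{I(y,v)}S(t,y+tv,v)\,dt\Big|\le\delta+96M^2T^2\eps^3
\]
for almost every $(y,v)$. For these pairs, \eqref{eq:integral} holds with $C_1=\eps_0^{-2}+96M^2T^2\eps_0$.

The remaining pairs are reached by continuity. Since $|u|^2\le|u'|^2+|v'|^2$, the integral defining $Q_\Psi(f,f)$ extends over a fixed compact set of $(u,\omega)$, and its integrand is continuous in all variables. So $S$ is continuous on $\Omega_T\times(\R^n\setminus\{0\})$, and the bound $|S|\le4M$ holds everywhere on this set. If $I(y,v)$ is empty, there is nothing to prove. Otherwise, by convexity, $y+tv\in\p\Omega$ for only two values of $t$. Dominated convergence then shows that the integral in \eqref{eq:integral} is continuous at $(y,v)$, and the estimate follows.
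\end{proof}

\section{Recovery of the collision kernel}\label{sec:recovery}

The next proposition is the main step. It controls the absolute value of $\tPhi$ along every trajectory.

\begin{prop}\label{prop:ray}
For all $y_*,v_*\in\R^n$ with $|v_*|=r>0$,
\begin{equation}\label{eq:ray}
\int_{I(y_*,v_*)}|\tPhi(t,y_*+tv_*,r)|\,dt\le C_2\delta^{1/3},
\end{equation}
where $C_2$ depends only on $n$, $\kappa$, $c_0$, $M$ and $T$.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1: The free solution.}
Let $\beta(p):=|p|\max\{1-|p|,0\}$ for $p\in\R^n$. Given a continuous function $\phi:\R\to[0,1]$, define
\begin{equation}\label{eq:probe}
f_0(y,v):=\beta(v-v_*)\,\phi\Big(\frac{(y_*-y)\cdot(v-v_*)}{|v-v_*|^2}\Big),\qquad f_0(y,v_*):=0 .
\end{equation}
The argument of $\phi$ is the time at which $y+tv$ is closest to $y_*+tv_*$. Since $|f_0(y,v)|\le|v-v_*|$, the function $f_0$ is continuous also at $v=v_*$. It is bounded by $1$ and vanishes for $|v|\ge r+1$, so Proposition~\ref{prop:integral} applies to $f(t,x,v):=f_0(x-tv,v)$.

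At $x=y_*+tv_*$ we have $y_*-(x-tv)=t(v-v_*)$, and therefore
\begin{equation}\label{eq:onray}
f(t,y_*+tv_*,v)=\beta(v-v_*)\,\phi(t)\qquad\text{for all }t\in\R,\ v\in\R^n .
\end{equation}

\smallskip
\noindent\textbf{Step 2: Its collision term.}
Evaluate $Q_\Psi(f,f)$ at $(t,y_*+tv_*,v_*)$. The loss term vanishes because $f(\cdot,\cdot,v_*)=0$. In the gain term substitute $u=v_*+p$, so that
\[
v'-v_*=(p\cdot\omega)\omega,\qquad u'-v_*=p-(p\cdot\omega)\omega .
\]
With $b(p,\omega):=\beta\big((p\cdot\omega)\omega\big)\,\beta\big(p-(p\cdot\omega)\omega\big)$, formula \eqref{eq:onray} gives
\[
Q_\Psi(f,f)(t,y_*+tv_*,v_*)=\gamma\,\phi(t)^2,\qquad
\gamma:=\int_{\R^n}\int_{\Sph}\Psi(v_*,v_*+p,\omega)\,b(p,\omega)\,d\omega\,dp .
\]
The function $b$ is continuous and nonnegative, and it vanishes for $|p|\ge\sqrt2$. It is positive at $p=\frac12(e_1+e_2)$, $\omega=e_1$; this is where we use $n\ge2$. Hence $b_n:=\iint b\,d\omega\,dp$ is a positive dimensional constant, and $\gamma\ge c_0b_n$ by \eqref{eq:Psi}. Proposition~\ref{prop:integral} now yields
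\begin{equation}\label{eq:weighted}
\Big|\int_{I(y_*,v_*)}\tPhi(t,y_*+tv_*,r)\,\phi(t)^2\,dt\Big|\le\frac{C_1}{c_0b_n}\,\delta^{1/3},
\end{equation}
with a constant that does not depend on $\phi$.

\smallskip
\noindent\textbf{Step 3: Choice of $\phi$.}
The sets $O_\pm:=\{t\in I(y_*,v_*):\ \pm\tPhi(t,y_*+tv_*,r)>0\}$ are open. The continuous functions $\phi_k^\pm(t):=\min\{1,k\operatorname{dist}(t,\R\setminus O_\pm)\}$ therefore increase to the indicator function of $O_\pm$ as $k\to\infty$. Insert them in \eqref{eq:weighted}, pass to the limit by monotone convergence, and add the two resulting inequalities. This gives \eqref{eq:ray} with $C_2=2C_1/(c_0b_n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $r>0$, a vector $v_*$ of length $r$, and $d>0$ with $\Omega\subset B_d$. Write $w:=\tPhi(\cdot,\cdot,r)$. The set $I(y,v_*)$ is empty unless $y\in B_{d+rT}$, so Fubini's theorem and Proposition~\ref{prop:ray} give
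\[
\|w\|_{L^1(\Omega_T)}=\int_{B_{d+rT}}\int_{I(y,v_*)}|w(t,y+tv_*)|\,dt\,dy\le C_2|B_{d+rT}|\,\delta^{1/3}.
\]
By \eqref{eq:Psi} and $K_\ell\in\mathcal M$, we have $c_0|B_3||\Sph|\,|\Phi_\ell|\le M$ almost everywhere, and hence everywhere by continuity. Consequently
\[
\|w\|_{L^2(\Omega_T)}^2\le\frac{2M}{c_0|B_3||\Sph|}\,\|w\|_{L^1(\Omega_T)}\le C\delta^{1/3}.
\]
Since the $L^2$ norm dominates the $H^{-1}$ norm, this proves \eqref{eq:L2}.

For the second assertion, note that $(1-\theta)s>\frac{n+1}2$. On the bounded Lipschitz domain $\Omega_T\subset\R^{n+1}$, the Sobolev embedding and the interpolation inequality read
\[
\|w\|_{L^\infty(\Omega_T)}\le C\|w\|_{H^{(1-\theta)s}(\Omega_T)}\le C\|w\|_{L^2(\Omega_T)}^{\theta}\|w\|_{H^s(\Omega_T)}^{1-\theta}.
\]
(Both reduce to their versions on $\R^{n+1}$ by Stein's extension operator \cite[Chapter~VI]{St}.) Together with \eqref{eq:L2} and $\|w\|_{H^s(\Omega_T)}\le2M_2$, this proves \eqref{eq:Linfty}. \qed

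\end{document}
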